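\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\king}{\mathsf{KING}}
\newcommand{\MOD}{\mathsf{MOD}}
\newcommand{\ORGT}{\mathsf{ORGT}}
\newcommand{\Search}{\mathsf{Search}}
\newcommand{\Dcc}{\mathsf{D}^{\mathsf{cc}}}
\newcommand{\Rcc}{\mathsf{R}^{\mathsf{cc}}}
\newcommand{\Qcc}{\mathsf{Q}^{\mathsf{cc}}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\MI}{\mathrm{I}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\tr}{^{\mathsf T}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}

\title{Tight communication bounds for finding kings and\\ maximum out-degree vertices in tournaments}
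\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A king of a tournament is a vertex that reaches all other vertices in at most two steps. Every vertex of maximum out-degree is a king. Mande, Paraashar, Sanyal and Saurabh (RANDOM 2024) studied how much two players must communicate to find such vertices when each knows the directions of some of the edges. Three of their bounds were loose by logarithmic factors, and each of their lower bounds concerned one specially chosen partition of the edges. We prove the following for $n$-vertex tournaments.
\begin{itemize}
\item A king can be found with $O(\sqrt n)$ qubits of communication under every partition. This is optimal for the worst partition.
\item Finding a maximum out-degree vertex has randomized complexity $\Theta(n\log\log n)$ and quantum complexity $\Theta(\sqrt n\log\log n)$ under the worst partition, and indeed whenever both players own a constant fraction of the edges.
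\item More generally, we determine the deterministic, randomized and quantum complexities of finding a maximum out-degree vertex, up to absolute constants, for \emph{every} partition. Each is an explicit function of the numbers of edges the players own at each vertex.
\end{itemize}
Our quantum protocols use no prior entanglement, and our quantum lower bounds allow it.
\end{abstract}

\section{Introduction}

A tournament is an orientation of the complete graph. Landau~\cite{Lan53} observed that a vertex of maximum out-degree in a tournament has a path of length at most $2$ to every other vertex. A vertex with this property is called a \emph{king}. We write $\king_n$ for the problem of finding a king in an $n$-vertex tournament, and $\MOD_n$ for the problem of finding a maximum out-degree vertex.

Both problems have been studied in several query models. A king can be found with $\widetilde O(\sqrt n)$ quantum edge queries~\cite{MPS23}, whereas $\MOD_n$ needs $\Theta(n^{3/2})$ of them~\cite{GMPR26}. For deterministic algorithms making directed cut queries, the two problems are equivalent~\cite{ILM26}.

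This paper is about two-party communication. The pairs of vertices are divided into publicly known sets $E_1$ and $E_2$. Alice sees the directions of the edges in $E_1$, and Bob sees those in $E_2$. Mande, Paraashar, Sanyal and Saurabh proved the following bounds on the deterministic, randomized and quantum complexities.

\begin{theorem}[\cite{MPSS24}]\label{thm:known}
For the worst partition of the edges,
\begin{align*}
&\Dcc(\king_n),\ \Rcc(\king_n)=\Theta(n), &&\Omega(\sqrt n)\le\Qcc(\king_n)\le O(\sqrt n\,\mathrm{polylog}\,n),\\
&\Dcc(\MOD_n)=\Theta(n\log n), &&\Omega(n)\le\Rcc(\MOD_n)\le O(n\log\log n),\\
& &&\Omega(\sqrt n)\le\Qcc(\MOD_n)\le O(\sqrt n\log n).
\end{align*}
\end{theorem}

They also showed that finding a source is equivalent to the Clique vs.~Independent Set problem, for which Pabbaraju~\cite{Pab26} has since proved the optimal $\Omega(\log^2n)$ lower bound. To our knowledge, the three gaps in Theorem~\ref{thm:known} have remained open. We close all of them, beginning with kings.

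\begin{theorem}\label{thm:king}
For every partition of the edges, $\Qcc(\king_n)=O(\sqrt n)$. Hence $\Qcc(\king_n)=\Theta(\sqrt n)$ for the worst partition.
\end{theorem}

For $\MOD_n$ we obtain a tight bound for each individual partition. Let $d_1(v)$ and $d_2(v)$ be the numbers of edges at $v$ that lie in $E_1$ and $E_2$, and put
\[
m_v=\min\{d_1(v),d_2(v)\},\qquad w_v=\log\log(m_v+2).
\]
These numbers depend only on the partition. Logarithms are to base $2$, so $w_v=0$ exactly when one player owns all the edges at $v$.

\begin{theorem}\label{thm:mod}
For every partition of the edges,
\begin{align*}
\Dcc(\MOD_n)&=\Theta\Big(\log n+\sum_v\log(m_v+1)\Big),\\
\Rcc(\MOD_n)&=\Theta\Big(\log n+\sum_v w_v\Big),\\
\Qcc(\MOD_n)&=\Theta\Big(\log n+\Big(\sum_v w_v^2\Big)^{1/2}\Big).
\end{align*}
The implied constants are absolute. The quantum lower bound holds even with unlimited prior entanglement.
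\end{theorem}

For example, if Bob's edges form a $d$-regular graph with $1\le d\le(n-1)/2$, the quantum complexity is $\Theta(\sqrt n\log\log(d+2))$. The theorem also settles the worst case, and shows that every balanced partition attains it.

\begin{corollary}\label{cor:balanced}
Fix $\delta>0$. For every partition with $|E_1|,|E_2|\ge\delta n^2$,
\[
\Dcc(\MOD_n)=\Theta(n\log n),\quad \Rcc(\MOD_n)=\Theta(n\log\log n),\quad \Qcc(\MOD_n)=\Theta(\sqrt n\log\log n).
\]
The upper bounds hold for all partitions.
\end{corollary}

In particular, neither of the two quantum bounds for $\MOD_n$ in Theorem~\ref{thm:known} is tight.

\subsection{Sketch of proofs}

\subsubsection{Upper bounds}

We start from the random-pivot algorithm for kings~\cite{MPS23,MPSS24}: choose a random vertex and recurse on its in-neighbourhood. On a transitive tournament this is the strategy of D\"urr and H\o yer~\cite{DH96} for finding a maximum.

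In our protocol neither player learns the set $S$ of surviving vertices. It is enough that they can test whether a given vertex lies in $S$. For $\king_n$ this takes two bits, however many pivots have been chosen. For $\MOD_n$ it takes one run of a Greater-Than protocol, which costs $O(w_v)$ bits and may err. (Greater-Than is also used in the randomized protocol of~\cite{MPSS24}.) Sampling a pivot is cheap while $S$ is large, and a potential argument bounds the total cost by that of $O(1)$ searches over all the vertices.

The search itself must avoid the logarithmic overhead of the simulation in~\cite{BCW98}. Aaronson and Ambainis~\cite{AA05} achieved this for Set-Disjointness, and Chakraborty et al.~\cite{CCH22} achieved it for arbitrary \emph{exact} tests. Our tests have bounded error and unequal costs. We handle the errors by combining the recursion of~\cite{AA05} with the interleaved verification of H\o yer, Mosca and de Wolf~\cite{HMW03}. We handle the costs by grouping cheap items, as Ambainis~\cite{Amb10} does in the query model.

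\subsubsection{Lower bounds}

Whatever the partition, we embed in $\MOD_n$ an OR of independent Greater-Than instances. There is one instance for each vertex $v$ in a suitable set, and it compares numbers of size about $m_v$.

\begin{defi}
Let $\mathbf k=(k_i)_{i\in U}$ be a list of positive integers. In the problem $\ORGT_{\mathbf k}$, Alice has $(x_i)_{i\in U}$ and Bob has $(y_i)_{i\in U}$, where $x_i,y_i\in\{0,\dots,k_i\}$. They must decide whether $x_i>y_i$ for some $i$.
\end{defi}

\begin{theorem}\label{thm:orgt}
Let $u_i=\log\log(k_i+2)$. Then
\[
\Dcc(\ORGT_{\mathbf k})\ge\sum_i\log(k_i+1),\qquad \Rcc(\ORGT_{\mathbf k})=\Omega(\|u\|_1),\qquad \Qcc(\ORGT_{\mathbf k})=\Omega(\|u\|_2).
\]
The last bound holds even with prior entanglement.
\end{theorem}

When all the $k_i$ are equal, these bounds can be derived from earlier work, and we do not claim that case as new. The randomized bound follows by combining the information complexity of Greater-Than~\cite{BW16} with the theorem of G\"o\"os, Jayram, Pitassi and Watson~\cite{GJPW18} on information cost over $0$-inputs. The quantum bound follows from the OR-composition results of Ben-David, Bouland, Garg and Kothari~\cite{BBGK18}, who also treat unequal inner functions for approximate degree.

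Arbitrary partitions require unequal $k_i$, and we give direct proofs from a single family of distributions $\mu_z$. The family is built from the Hilbert matrix, which Srinivasan and Yehudayoff~\cite{SY23} used to bound the discrepancy of Greater-Than. Our randomized proof adapts an idea of Braverman and Weinstein~\cite{BW16}. In the quantum proof we reduce the acceptance probability to a function of one variable, as Razborov~\cite{Raz03} does. Instead of approximating this function by a polynomial, we bound it for \emph{complex} values of $z$ and apply the three-lines theorem.

\subsection{Other results}

Corollary~\ref{cor:balanced} has no analogue for kings. The two problems can be exponentially far apart under one and the same balanced partition.

\begin{proposition}\label{prop:easy}
There is a partition with $|E_1|,|E_2|=(\frac14+o(1))n^2$ for which $\Dcc(\king_n)=O(\log n)$.
\end{proposition}

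We leave open the complexity of $\king_n$ as a function of the partition.

\section{Preliminaries}

Let $[n]=\{1,\dots,n\}$. Throughout, $n$ is larger than a suitable absolute constant. We write $N^-(v)$, $N^+(v)$ and $d^+(v)$ for the in-neighbourhood, out-neighbourhood and out-degree of $v$, and $G|_S$ for the subtournament of $G$ induced on $S$. For a matrix, $\|\cdot\|$ is the spectral norm.

\begin{lemma}[\cite{Mau80}]\label{lem:maurer}
For any vertex $v$ of a tournament $G$, every king of $G|_{N^-(v)}$ is a king of $G$.
\end{lemma}

\begin{lemma}[Hilbert's inequality, see~\cite{HLP52}]\label{lem:hilbert}
The $k\times k$ matrix with zero diagonal and off-diagonal entries $1/(x-y)$ has spectral norm at most $\pi$.
\end{lemma}

\subsection{Communication complexity}

Cost is measured in the worst case, and both players must output the answer. The measures $\Rcc$ and $\Qcc$ allow error $1/3$. Randomized protocols may use public coins. Quantum protocols have no public coins and no prior entanglement unless we say otherwise. We use the following known results.

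\begin{theorem}[\cite{New91}]\label{thm:newman}
A public-coin protocol with error $1/5$ on $N$-bit inputs can be turned into a private-coin protocol with error $1/3$ by sending $O(\log N)$ more bits.
\end{theorem}

The proof fixes a list of $O(N)$ coin sequences that is good for all inputs. It applies unchanged to relations and to quantum protocols.

\begin{theorem}[\cite{Nis93}, with Theorem~\ref{thm:newman}]\label{thm:gt}
For $k\ge1$, two numbers in $\{0,\dots,k+1\}$, one held by each player, can be compared with error $1/3$ by a private-coin protocol of cost $O(\log\log(k+2))$.
\end{theorem}

\begin{theorem}[\cite{KS92,Raz03}]\label{thm:disj}
Set-Disjointness on $s$ elements requires $\Omega(s)$ bits of randomized communication. It requires $\Omega(\sqrt s)$ qubits, even with prior entanglement.
\end{theorem}

\begin{theorem}[\cite{LS09}]\label{thm:ls}
Suppose that a protocol with prior entanglement communicates $T\ge1$ qubits and accepts $(x,y)$ with probability $P(x,y)$. Then there are real vectors $\alpha_x,\beta_y$ of Euclidean norm $2^{O(T)}$ such that $P(x,y)=\langle\alpha_x,\beta_y\rangle$.
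\end{theorem}

\begin{theorem}[\cite{NS06}]\label{thm:ns}
If Bob recovers Alice's input, an arbitrary element of $[N]$, with probability at least $2/3$, then $\Omega(\log N)$ qubits are communicated, even with prior entanglement.
\end{theorem}

\subsection{Amplitude amplification between two players}\label{sec:aa}

A \emph{unitary protocol} consists of local unitaries and transmissions of qubits, applied to registers that start at zero. It can be run backwards at the same cost. Suppose such a protocol has cost $T$ and ends with a \emph{flag} qubit, held by Alice, that equals $1$ with probability $\sin^2\theta$, where $0\le\theta\le\pi/2$.

For odd $m$, amplitude amplification~\cite{BHMT02} makes $m$ calls to the protocol or its inverse. It multiplies the flagged component of the final state by $\sin(m\theta)/\sin\theta$, and the unflagged component by some scalar. Between calls it applies a sign conditioned either on the flag or on all registers being zero.

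The first sign is local. For the second, Alice computes into an ancilla whether her registers are zero and sends the ancilla to Bob. He applies the sign if the ancilla is $1$ and his registers are zero, and returns the ancilla to be uncomputed. The result is a unitary protocol of cost $mT+O(m)$.

\section{Communication complexity of search with noisy tests}

In this section there is a publicly known set of \emph{items}, and the players' inputs determine which items are \emph{marked}. A \emph{test} for an item is a protocol, without public coins or entanglement, that decides with error at most $1/3$ whether the item is marked. Repetition reduces the error to $\eta$ and multiplies the cost by $O(\log(1/\eta))$.

Quantum tests can be made unitary by deferring measurements. They can be padded to a common schedule of alternating one-qubit messages at a constant-factor cost. The players can therefore test an item in superposition whenever each of them holds a copy of its index.

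\begin{lemma}\label{lem:unique}
Suppose there are $r=16^L$ items, each with a quantum test of cost at most $c$, where $c\ge1$. There is a quantum protocol of cost $O(c\sqrt r)$ that outputs an item. If exactly one item is marked, it outputs that item with probability at least $1/20$.
\end{lemma}

\begin{proof}
Write indices in base $16$. A \emph{block of level $l$} consists of the $16^l$ items with given leading $L-l$ digits. Let $\eta_l=2^{-l}/100$. We define a unitary protocol $A_l$ that works on a block of level $l$. Both players hold the leading digits and use them only as controls. At the end, both hold a full index and Alice holds a flag.

The protocol $A_0$ tests its single item with error $\eta_0$ and uses the result as the flag. For $l\ge1$, the protocol $A_l$ has three steps.
\begin{enumerate}
\item Alice prepares the next digit in uniform superposition, copies it in the computational basis, and sends the copy to Bob. They run $A_{l-1}$ on the selected sub-block.
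\item They amplify Step 1 with $m=3$.
\item They test the indexed item with error $\eta_l$, using fresh registers. The new flag is the AND of the old flag and the result.
\end{enumerate}
Step 2 only rescales the two components of the state, so the players' copies of the index still agree after it. Finally, the players amplify $A_L$, taking for $m$ the largest odd integer not exceeding $(4/3)^L$, and measure the index.

\paragraph*{Cost.} The cost $T_l$ of $A_l$ satisfies $T_0=O(c)$ and $T_l\le3T_{l-1}+O(lc)$. Hence $T_L=O(3^Lc)$, and the total is $O(4^Lc)=O(c\sqrt r)$.

\paragraph*{Correctness.} Assume that exactly one item is marked. Let $b_l$ be the maximum, over blocks of level $l$, of the probability that $A_l$ ends flagged with an unmarked index. For the block containing the marked item, let $g_l$ be the probability that $A_l$ ends flagged with the marked index, and let $f_l$ be the probability that the flag is $1$ after Step 1.

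If the flag has probability $f$, then Step 2 multiplies the flagged amplitudes by $3-4f\in[-1,3]$. With $\lambda=9/16$, this gives
\[
b_l\le9\eta_lb_{l-1},\qquad f_l\le\frac{g_{l-1}}{16}+b_{l-1},\qquad (1-\eta_l)\Big(1-\frac{4f_l}3\Big)^2\lambda g_{l-1}\le g_l\le\lambda g_{l-1}.
\]
Also $b_0\le\eta_0$ and $g_0\ge1-\eta_0$. It follows that $g_l\le\lambda^l$ and $b_l\le\lambda^l/100$, so $\sum_{l\ge1}f_l\le(\frac1{16}+\frac1{100})\frac{16}7<\frac16$. Therefore
\[
g_L\ge\lambda^L\Big(1-\sum_{l\ge0}\eta_l-\frac83\sum_{l\ge1}f_l\Big)\ge\frac{\lambda^L}2 .
\]
The flag probability $\sin^2\theta$ of $A_L$ thus lies in $[\lambda^L/2,\,1.01\lambda^L]$. Given the flag, the index is marked with probability at least $50/51$.

Since $\frac13\lambda^{-L/2}\le m\le\lambda^{-L/2}$ and $\sin\theta\le\theta\le\frac\pi2\sin\theta$, we have $0.235\le m\theta\le1.58$. The success probability is at least $\frac{50}{51}\sin^2(0.235)>\frac1{20}$.
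\end{proof}

To treat the randomized and quantum models together, we let $p=1$ in the former and $p=2$ in the latter. For a vector $c$ and a set $R$ of coordinates, $c_R$ is the restriction of $c$ to $R$.

\begin{lemma}\label{lem:search}
Suppose there are $t\ge2$ items, and item $i$ has a test of cost at most $c_i$, where $1\le c_i=O(\log t)$. For every publicly known $R\subseteq[t]$ and every $0<\eps\le1/3$, there is a protocol $\Search(R,\eps)$ of cost
\[
O\big((\|c_R\|_p+\log^2t)\log^2(1/\eps)\big).
\]
With probability at least $1-\eps$, it returns a marked item of $R$ if there is one, and returns ``none'' otherwise.
\end{lemma}

\begin{proof}
Let $W=\max_ic_i$.

\paragraph*{Quantum model, equal costs.} We first show that any $r\ge1$ items with tests of cost at most $c$ can be searched at cost $O(c\sqrt r\log^2(1/\eps))$, without public coins. Add unmarked dummy items until the number of items is a prime $\ell\le2r$, and identify the items with $\mathbb Z_\ell$.

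For each power $q$ of $16$ with $1\le q\le\ell$, the players repeat the following $O(\log(1/\eps))$ times. Alice draws $\alpha\ne0$ and $\beta$ uniformly from $\mathbb Z_\ell$ and sends them to Bob. They then apply Lemma~\ref{lem:unique} to the items $\beta,\alpha+\beta,\dots,(q-1)\alpha+\beta$.

Suppose $s\ge1$ items are marked, and let $Z$ count the marked items among the $q$ chosen ones. If $s>\ell/2$, then $\Pr[Z=1]>1/2$ for $q=1$. Otherwise some $q$ has $\kappa:=qs/\ell\in(1/32,1/2]$. Any two positions in the list hold a uniformly random pair of distinct items, so
\[
\Pr[Z=1]\ge\EE Z-\EE[Z(Z-1)]\ge\kappa-\kappa^2\ge1/64 .
\]
Hence, except with probability $\eps/2$, one of the $N=O(\log(2r)\log(1/\eps))$ outputs is marked. The players test each output with error $\eps/(2N)$. They return one that passes, or ``none'' if all fail. The cost is
\[
\sum_qO\big((c\sqrt q+\log\ell)\log(1/\eps)\big)+O(Nc\log(N/\eps))=O(c\sqrt r\log^2(1/\eps)).
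\]

\paragraph*{Quantum model, unequal costs.} Round $W$ and all the $c_i$ up to powers of $2$. For each value $c$, split the items of $R$ that have cost $c$ into groups of size $(W/c)^2$, with at most one smaller group. There are at most $\|c_R\|_2^2/W^2+1+\log W$ groups in all.

Call a group marked if it contains a marked item. By the equal-cost case, each group has a test of cost $O(W)$. Apply the equal-cost case twice more, each time with error $\eps/2$: first to find a marked group, and then to find a marked item in it. This costs $O((\|c_R\|_2+W\sqrt{1+\log W})\log^2(1/\eps))$.

\paragraph*{Randomized model.} We use a standard random walk, as in~\cite{FRPU94}. Let $B=\lceil\log(10t)\rceil$, and examine the items of $R$ in turn. Test the current item repeatedly, keeping a score that starts at $0$ and moves by $+1$ after ``marked'' and by $-1$ after ``unmarked''. Discard the item if the score reaches $-1$. Stop and return the item if the score reaches $B$.

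For an unmarked item, $2^{\text{score}}$ is a supermartingale and the drift is at most $-1/3$. Such an item is returned with probability at most $2^{-B}$ and receives at most $3$ tests in expectation. Symmetrically, a marked item is discarded with probability at most $1/2$ and receives at most $3B$ tests in expectation. At most two marked items are examined in expectation, so the expected cost is at most $3\|c_R\|_1+6BW$.

Abort at ten times this bound. If $R$ contains a marked item, a marked item is returned with probability at least $\frac12-\frac1{10}-\frac1{10}$. Repeat $O(\log(1/\eps))$ times and verify the outputs as above.
\end{proof}

\section{Communication complexity of $\king$}

\subsection{A protocol with random pivots}

The next lemma gives all our randomized and quantum upper bounds.

\begin{lemma}\label{lem:pivot}
Let $H$ be a tournament on $[t]$, $t\ge2$, determined by the players' inputs, and let $1\le c_i=O(\log t)$ for $i\in[t]$. Suppose that vertices, called pivots, are announced one at a time, and let $S$ be the set of vertices that have an edge in $H$ to every pivot so far. Assume that, by exchanging $O(\log t)$ bits after each announcement, the players obtain for every $i$ a test of cost at most $c_i$ for the condition $i\in S$.

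Then they can find a king of $H$ with error $1/5$ and cost $O(\|c\|_p)$, using public coins.
\end{lemma}

\begin{proof}
The players run Algorithm~\ref{alg:pivot}, in which the marked items are the elements of the current set $S$. Here $\gamma$ is a small constant, fixed below.

\begin{algorithm}[ht]
\caption{Protocol for finding a king of $H$}\label{alg:pivot}
\begin{algorithmic}[1]
\State Start with no pivots, so that $S=[t]$.
\For{$j=\lceil\log t\rceil,\dots,1,0$}\label{line:round}
\State Publicly draw $R\subseteq[t]$, including each item independently with probability $2^{-j}$.
\State Call $\Search(R,\gamma2^{-j})$ until it returns ``none'', deleting each returned item from $R$.
\If{some item was returned}
\State Publicly choose a uniformly random returned item as the next pivot.
\State Exchange the bits for this pivot and restart Line~\ref{line:round}.\Comment{A new round begins.}
\EndIf
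\EndFor
\State Output the last pivot.
\end{algorithmic}
\end{algorithm}

We analyse the \emph{ideal} execution, in which each call to $\Search$ is conditioned on being correct. The real execution can be coupled to agree with it until the first incorrect call. The probability that they ever differ is at most the expected sum of the error parameters of the calls in the ideal execution.

\paragraph*{Correctness.} In the ideal execution, the items returned at step $j$ are exactly those of $R\cap S$. At step $0$ we have $R=[t]$, so a round produces a pivot if and only if $S\ne\emptyset$. By symmetry, the pivot is uniform in $S$. The last pivot is a source of the subtournament from which it was chosen. Repeated use of Lemma~\ref{lem:maurer} shows that it is a king of $H$.

\paragraph*{Cost of one round.} Let $s=|S|$. Step $j$ is reached with probability at most $2e^{-s/2^{j+1}}$. For $j<\lceil\log t\rceil$ this holds because step $j+1$ must have missed $S$, and for $j=\lceil\log t\rceil$ the bound exceeds $1$.

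Once reached, step $j$ makes $Z+1$ calls, where $Z=|R\cap S|$. Each call costs $O((\|c_R\|_p+\log^2t)(j+1)^2)$, where $R$ is the set as first drawn. For both values of $p$,
\[
\EE(Z+1)^2\le(s2^{-j}+2)^2,\qquad \EE\|c_R\|_p^2\le2^{-j}\|c\|_p^2 .
\]
Moreover $\|c\|_p\ge\sqrt t$ and $2^j\le2t$, so $(j+1)^2\log^2t=O(2^{-j/4}\|c\|_p)$. By the Cauchy--Schwarz inequality, the expected cost of the step is $O((s2^{-j}+2)2^{-j/4}\|c\|_p)$. The expected sum of its error parameters is at most $\gamma(s2^{-j}+2)2^{-j/4}$.

Put $\phi(s)=(s+1)^{-1/4}$. We claim that
\[
\sum_{j\ge0}e^{-s/2^{j+1}}(s2^{-j}+2)2^{-j/4}=O(\phi(s)).
\]
The terms with $2^j>s$ are at most $3\cdot2^{-j/4}$. Each other term equals $s^{-1/4}a^{1/4}(a+2)e^{-a/2}$, where $a=s2^{-j}\ge1$ runs through a geometric progression. This proves the claim.

The exchange for the pivot costs $O(\log t)=O(\phi(s)\|c\|_p)$. So the round has expected cost $O(\phi(s)\|c\|_p)$. It contributes $O(\gamma\phi(s))$ to the error, with a constant independent of $\gamma$.

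\paragraph*{Total cost.} If $s\ge1$, the next size $s'$ is the in-degree of a uniform vertex of $H|_S$, so $\EE s'=(s-1)/2$. Since $\phi$ is convex, $\EE\phi(s')\ge2^{1/4}\phi(s)$. Equivalently,
\[
\phi(s)\le\frac{\EE[\phi(s')-\phi(s)]}{2^{1/4}-1}.
\]
There are at most $t+1$ rounds and $0\le\phi\le1$. Telescoping, and adding the final round with $s=0$, shows that the expected sum of $\phi(|S|)$ over all rounds is at most $(2^{1/4}-1)^{-1}+1<7$.

Choose $\gamma$ so that the two executions differ with probability at most $1/10$. The ideal execution has expected cost $O(\|c\|_p)$. Aborting the real execution at ten times this bound adds at most $1/10$ to the error.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:king} and Proposition~\ref{prop:easy}}

\begin{proof}[Proof of Theorem~\ref{thm:king}]
Apply Lemma~\ref{lem:pivot} to the input tournament, with $p=2$. A vertex $i$ lies in $S$ if and only if it is not a pivot, none of Alice's edges goes from a pivot to $i$, and none of Bob's does. Each player checks their own condition and sends one bit, so we may take $c_i=2$. The cost is $O(\sqrt n)$, and Theorem~\ref{thm:newman} removes the public coins for $O(\log n)$ more bits. The matching lower bound is part of Theorem~\ref{thm:known}.
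\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:easy}]
Give Alice the edges inside a set $L$ of $\lceil n/\sqrt2\rceil$ vertices, and give Bob the rest. Let $s(v)=|N^+(v)\cap L|$. Alice finds $a\in L$ maximizing $s(a)$. Bob finds $b\notin L$ maximizing $(s(b),d^+(b))$ lexicographically. They exchange these vertices and their $s$-values. They output $a$ if $s(a)\ge s(b)$, and $b$ otherwise.

The output $v$ maximizes $s$ over all vertices. Suppose it cannot reach some vertex $u$ in at most two steps. Then $N^+(u)\supseteq N^+(v)\cup\{v\}$. If $v=a$, this gives $s(u)>s(a)$, a contradiction. If $v=b$, then $s(u)=s(b)>s(a)$, so $u\notin L$. But $d^+(u)>d^+(b)$, contradicting the choice of $b$.
\end{proof}

\section{Communication complexity of $\ORGT$}

\subsection{A class of distributions}

Fix $k\ge4$, and let $h=\sum_{d=1}^k1/d$, so that $h>2$. We use the alphabet $\Sigma=[k]\cup\{*\}$, where Alice reads $*$ as $0$ and Bob reads $*$ as $k$. Call $(x,y)\in\Sigma^2$ \emph{positive} if Alice's number is the larger one, that is, if $x,y\in[k]$ and $x>y$.

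Let $\nu$ be the distribution on $\Sigma$ with $\nu(*)=3/4$ and $\nu(x)=1/(4k)$ for $x\in[k]$. For $u\in\mathbb C^\Sigma$, write $\|u\|_\nu^2=\sum_x\nu(x)|u(x)|^2$. Define a $k\times k$ matrix $K$ by
\[
K(x,y)=\frac1{16kh(y-x)}\quad\text{if }x<y,\qquad K(x,y)=0\quad\text{otherwise}.
\]
Its row and column sums are at most $1/(16k)$, so $\|K\|\le1/(16k)$. The sum of all its entries is
\[
\rho=\frac1{16kh}\sum_{d=1}^k\frac{k-d}d=\frac{h-1}{16h}\ge\frac1{32}.
\]
Lemma~\ref{lem:hilbert} gives
\begin{equation}\label{eq:hilbert}
\|K-K\tr\|\le\frac\pi{16kh}.
\end{equation}

\begin{defi}
For $z\in\mathbb C$, let $\mu_z$ be the $\Sigma\times\Sigma$ matrix that equals $K_z=(1-z)K+zK\tr$ on $[k]\times[k]$ and whose row sums and column sums are both given by $\nu$.
\end{defi}

Explicitly, $\mu_z(x,*)$ is $1/(4k)$ minus the sum of row $x$ of $K_z$, the entry $\mu_z(*,y)$ is defined likewise from column $y$, and $\mu_z(*,*)=\frac12+\rho$. For $z\in[0,1]$, the matrix $\mu_z$ is a probability distribution under which a pair is positive with probability $\rho z$. The next lemma shows that $\mu_z$ remains a contraction on a large complex disc.

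\begin{lemma}\label{lem:disc}
If $|z|\le h/\pi$, then $|u\tr\mu_zv|\le\|u\|_\nu\|v\|_\nu$ for all $u,v\in\mathbb C^\Sigma$.
\end{lemma}

\begin{proof}
Let $\bar u=\sum_x\nu(x)u(x)$, and let $\tilde u(x)=u(x)-u(*)$ for $x\in[k]$. Define $\bar v$ and $\tilde v$ in the same way. The rows and columns of $\mu_z-\nu\nu\tr$ sum to zero, so its bilinear form does not change when constants are subtracted from $u$ and $v$. With $J$ the $k\times k$ all-ones matrix,
\[
u\tr\mu_zv=\bar u\,\bar v+\tilde u\tr\Big(K+z(K\tr-K)-\frac J{16k^2}\Big)\tilde v .
\]
Each of the three terms in the bracket has norm at most $1/(16k)$, the second by~\eqref{eq:hilbert}. On the other hand,
\[
\Var_\nu(u)=\frac12\sum_{x,x'}\nu(x)\nu(x')|u(x)-u(x')|^2\ge\frac3{16k}\|\tilde u\|_2^2,
\]
and similarly for $v$. Hence $|u\tr\mu_zv|\le|\bar u||\bar v|+\sqrt{\Var_\nu(u)\Var_\nu(v)}$. By the Cauchy--Schwarz inequality this is at most $\|u\|_\nu\|v\|_\nu$.
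\end{proof}

\subsection{The information cost of one comparison}

Transcripts are taken to include the public coins and the output.

\begin{lemma}\label{lem:info}
Suppose a randomized protocol decides whether a pair in $\Sigma^2$ is positive, with error at most $1/8$ on every pair. Let $\tau$ be its transcript on $(X,Y)\sim\mu_0$, and let $\mathcal I=\MI(X;\tau\mid Y)+\MI(Y;\tau\mid X)$. Then $\mathcal I\ge(\log h-9)/64-2$.
\end{lemma}

\begin{proof}
By the rectangle property, $\Pr[\tau\mid x,y]=a_\tau(x)b_\tau(y)$ for nonnegative functions $a_\tau$ and $b_\tau$. Put $\bar a_\tau(y)=\EE[a_\tau(X)\mid Y=y]$ and $\bar b_\tau(x)=\EE[b_\tau(Y)\mid X=x]$, and let
\[
L_1=\log\frac{a_\tau(X)}{\bar a_\tau(Y)}=\log\frac{\Pr[\tau\mid X,Y]}{\Pr[\tau\mid Y]},\qquad L_2=\log\frac{b_\tau(Y)}{\bar b_\tau(X)}=\log\frac{\Pr[\tau\mid X,Y]}{\Pr[\tau\mid X]}.
\]
Then $\EE[L_1+L_2]=\mathcal I$ and $\EE2^{-L_i}\le1$. Since $\max(-L_i,0)\le2^{-L_i}$, we have $\EE\max(L_i,0)\le\EE L_i+1$. By Markov's inequality, $L_1+L_2$ exceeds $\Lambda:=128(\mathcal I+2)$ with probability at most $1/128$.

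Let $\mathcal E$ be the event that $X,Y\in[k]$, the protocol rejects, and $L_1+L_2\le\Lambda$. No pair in the support of $\mu_0$ is positive, so
\begin{equation}\label{eq:lower}
\Pr[\mathcal E]\ge\frac{7\rho}8-\frac1{128}.
\end{equation}

For an upper bound on $\Pr[\mathcal E]$, we regroup $L_1+L_2$ into a function of $X$ and a function of $Y$, following~\cite{BW16}. Let
\[
r_\tau(x)=\Big\lfloor\log\frac{a_\tau(x)}{\bar b_\tau(x)}\Big\rfloor,\qquad s_\tau(y)=\Big\lfloor\log\frac{b_\tau(y)}{\bar a_\tau(y)}\Big\rfloor,
\]
defined whenever the numerator and denominator are positive. Almost surely both are defined at $(X,Y)$, and $r_\tau(X)+s_\tau(Y)\le L_1+L_2$.

For integers $r$ and $s$, let $a_{\tau,r}\in\mathbb R^k$ equal $a_\tau(x)$ where $r_\tau(x)=r$ and be zero elsewhere. Define $b_{\tau,s}$ similarly. Summing over rejecting $\tau$ and over $r+s\le\Lambda$, we get
\begin{equation}\label{eq:upper}
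\Pr[\mathcal E]\le\sum a_{\tau,r}\tr K\,b_{\tau,s}\le\sum a_{\tau,r}\tr K\tr b_{\tau,s}+\frac\pi{16kh}\sum\|a_{\tau,r}\|_2\|b_{\tau,s}\|_2 ,
\end{equation}
by~\eqref{eq:hilbert}. The matrix $K\tr$ has total mass $\rho$ and is supported on positive pairs, each of which is rejected with probability at most $1/8$. So the first sum on the right is at most $\rho/8$.

For the second sum, let
\[
\alpha_{\tau,r}=\sum_{x\in[k]:\,r_\tau(x)=r}\nu(x)a_\tau(x)\bar b_\tau(x).
\]
This is the probability that the transcript is $\tau$, that $X\in[k]$, and that $r_\tau(X)=r$. Hence $\sum_{\tau,r}\alpha_{\tau,r}\le1$. The definition of $r_\tau$ gives $\|a_{\tau,r}\|_2^2\le4k\,2^{r+1}\alpha_{\tau,r}$. Defining $\beta_{\tau,s}$ symmetrically, we obtain
\[
\|a_{\tau,r}\|_2\|b_{\tau,s}\|_2\le4k\,2^{(r+s)/2}(\alpha_{\tau,r}+\beta_{\tau,s}).
\]
For fixed $r$ we have $\sum_{s\le\Lambda-r}2^{(r+s)/2}\le4\cdot2^{\Lambda/2}$, and likewise for fixed $s$. The second sum in~\eqref{eq:upper} is therefore at most $32k\,2^{\Lambda/2}$.

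Comparing~\eqref{eq:lower} with~\eqref{eq:upper} gives
\[
\frac{2\pi\,2^{\Lambda/2}}h\ge\frac{3\rho}4-\frac1{128}\ge\frac1{64}.
\]
Thus $64(\mathcal I+2)=\Lambda/2\ge\log h-9$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:orgt}}

\begin{proof}[Proof of Theorem~\ref{thm:orgt}]
Every input $(x,x)$ is a $0$-input. If $x\ne x'$, then $(x,x')$ or $(x',x)$ is a $1$-input. These $\prod_i(k_i+1)$ inputs form a fooling set, which proves the deterministic bound.

For the other two bounds, fix a large absolute constant $k_0$, and call coordinate $i$ \emph{small} if $k_i<k_0$ and \emph{large} otherwise. Setting $x_i=0$ deletes coordinate $i$. One of the two classes carries at least half of $\sum_iu_i^p$, so we may assume that all coordinates are in the same class.

If all are small, then $u_i=O(1)$. Restricting to $x_i,y_i\in\{0,1\}$ gives Set-Disjointness with Bob's set complemented, and Theorem~\ref{thm:disj} applies.

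So assume that all coordinates are large, and number them $1,\dots,N$. Write $h_i$, $\nu^i$ and $\mu^i_z$ for the objects above with $k=k_i$. Note that $\log h_i=\Theta(u_i)$.

\paragraph*{Randomized lower bound.} We use the direct sum argument of~\cite{BR14}. Take a protocol of cost $T$ and error $1/8$, and let $\sigma$ be its transcript on $(X,Y)\sim\bigotimes_i\mu_0^i$.

For each $i$, we build a protocol for a single pair. The players place their pair in coordinate $i$ and sample $X_{<i}$ and $Y_{>i}$ publicly. Alice privately samples $X_{>i}$ given $Y_{>i}$, and Bob privately samples $Y_{<i}$ given $X_{<i}$. They then run the given protocol. No other coordinate is positive, so the new protocol satisfies the hypothesis of Lemma~\ref{lem:info}. Its information cost is
\begin{align*}
\mathcal I_i&=\MI(X_i;\sigma\mid X_{<i},Y_{\ge i})+\MI(Y_i;\sigma\mid X_{\le i},Y_{>i})\\
&\le\MI(X_i;\sigma\mid X_{<i},Y)+\MI(Y_i;\sigma\mid X,Y_{>i}).
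\end{align*}
The inequality holds because $Y_{<i}$ is independent of $X_i$ given $(X_{<i},Y_{\ge i})$, and symmetrically for the second term. By the chain rule,
\[
\sum_i\mathcal I_i\le\MI(X;\sigma\mid Y)+\MI(Y;\sigma\mid X)=O(T).
\]
For $k_0$ large enough, Lemma~\ref{lem:info} gives $\mathcal I_i\ge(\log h_i)/128$. Hence $T=\Omega(\|u\|_1)$.

\paragraph*{Quantum lower bound.} Take a protocol of cost $T$ and error $1/200$, with acceptance probabilities $P(x,y)$. By Theorem~\ref{thm:ls}, $P(x,y)=\langle\alpha_x,\beta_y\rangle$ with $\|\alpha_x\|_2^2,\|\beta_y\|_2^2\le\Gamma$, where $e\le\Gamma=2^{O(T)}$. Define the polynomial
\[
F(z_1,\dots,z_N)=\sum_{x,y}P(x,y)\prod_i\mu^i_{z_i}(x_i,y_i).
\]
For $z\in[0,1]^N$ this is an acceptance probability, so it lies in $[0,1]$.

Now let the $z_i$ be complex, with $|z_i|\le h_i/\pi$. Let $D_i$ be the diagonal matrix of $\nu^i$. Lemma~\ref{lem:disc} says that $\|D_i^{-1/2}\mu^i_{z_i}D_i^{-1/2}\|\le1$, and spectral norms multiply under tensor products. Write $\nu^\otimes=\bigotimes_i\nu^i$, and let $\alpha^{(j)}$ and $\beta^{(j)}$ be the functions giving the $j$th coordinates of $\alpha_x$ and $\beta_y$. Then
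\begin{equation}\label{eq:polydisc}
|F(z)|\le\sum_j\|\alpha^{(j)}\|_{\nu^\otimes}\|\beta^{(j)}\|_{\nu^\otimes}\le\Big(\EE_{x\sim\nu^\otimes}\|\alpha_x\|_2^2\Big)^{1/2}\Big(\EE_{y\sim\nu^\otimes}\|\beta_y\|_2^2\Big)^{1/2}\le\Gamma .
\end{equation}

Put $\omega_i=\frac12\ln(h_i/\pi)=\Theta(u_i)$, and consider the entire function
\[
f(\theta)=F\big(\sin^2(\omega_1\theta),\dots,\sin^2(\omega_N\theta)\big).
\]
On the real line, $0\le f\le1$. On the strip $|\mathrm{Im}\,\theta|\le1$ we have $|\sin^2(\omega_i\theta)|\le e^{2\omega_i}=h_i/\pi$, so $|f|\le\Gamma$ there by~\eqref{eq:polydisc}. Hadamard's three-lines theorem, applied to each half of the strip, gives $|f(\theta)|\le\Gamma^{|\mathrm{Im}\,\theta|}$ throughout it. In particular, $|f|\le e$ on every disc of radius $1/\ln\Gamma$ with a real centre. By Cauchy's estimate,
\begin{equation}\label{eq:derivative}
|f'(\theta)|\le e\ln\Gamma\qquad\text{for all real }\theta .
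\end{equation}

At $\theta=0$ no coordinate is positive, so $f(0)\le1/200$. Let $\theta^*=1/\|\omega\|_2$. Since $\sin^2a\ge a^2/2$ on $[0,1]$, we have $\sum_i\sin^2(\omega_i\theta^*)\ge1/2$. At $\theta^*$ the coordinates are independent, and coordinate $i$ is positive with probability at least $\sin^2(\omega_i\theta^*)/32$. So some coordinate is positive with probability at least $1-e^{-1/64}\ge1/65$. Therefore
\[
f(\theta^*)-f(0)\ge\frac{199}{200}\cdot\frac1{65}-\frac1{200}>\frac1{100}.
\]
With~\eqref{eq:derivative}, this gives $\|\omega\|_2\le100e\ln\Gamma=O(T)$, as required.
\end{proof}

\section{Communication complexity of $\MOD$}

Fix a partition. Call $v$ \emph{shared} if $m_v\ge1$. Let $M$ be the set of shared vertices and let $t=|M|$. A player's \emph{contribution} at $v$ is the number of their edges that leave $v$. The player who owns fewer edges at $v$ is its \emph{minor owner}, with ties broken arbitrarily, and the other player is its \emph{major owner}. The minor owner's contribution lies in $\{0,\dots,m_v\}$.

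Suppose $t<n$. Then one player, say Alice, owns all the edges at some vertex, and so she owns an edge at every vertex. Each of Bob's edges therefore has both endpoints in $M$. This has two consequences.
\begin{enumerate}
\item[(a)] For every partition and every $v\in M$, we have $m_v\le t-1$. In particular $t\ne1$.
\item[(b)] If $t<n/2$ then, after possibly exchanging the players' names, Bob owns no edge at any vertex outside $M$ and fewer than $t$ edges at each vertex of $M$. In particular, Alice is the major owner of every vertex.
\end{enumerate}

\subsection{Upper bounds}

\begin{lemma}\label{lem:modupper}
The three upper bounds in Theorem~\ref{thm:mod} hold.
\end{lemma}

\begin{proof}
In the deterministic protocol, the minor owner of each $v$ sends their contribution, using $\lceil\log(m_v+1)\rceil\le2\log(m_v+1)$ bits. The major owner now knows $d^+(v)$. Each player announces the best vertex among those of which they are the major owner, with its out-degree. This takes $O(\log n)$ more bits.

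For the other two models it suffices to find the best vertex in $M$. The players can then compute its out-degree and compare it with the best unshared vertex, using $O(\log n)$ bits. So assume $t\ge2$. Order $M$ by out-degree in the input tournament, breaking ties by label. Let $H$ be the transitive tournament on $M$ whose edges point from higher to lower vertices. Its only king is the highest vertex.

We check the hypothesis of Lemma~\ref{lem:pivot}. When a pivot $v$ is announced and $t\ge n/2$, both players send their contributions at $v$. When $t<n/2$, only Bob sends his. By (b), in either case $O(\log t)$ bits are sent, and the major owner of every vertex learns $d^+(v)$.

The major owner of $i\in M$ can thus compute a threshold $\theta_i$ such that $i\in S$ if and only if $d^+(i)\ge\theta_i$. Let $a$ and $b$ be the contributions at $i$ of the major and minor owner. The condition is $b\ge\theta_i-a$, and the major owner can clip the right-hand side to $\{0,\dots,m_i+1\}$ without changing its truth. Theorem~\ref{thm:gt} gives a test of cost $c_i=O(w_i)$, and this is $O(\log t)$ by (a).

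Lemma~\ref{lem:pivot} now gives cost $O(\|w\|_p)$. Theorem~\ref{thm:newman} removes the public coins for $O(\log n)$ more bits.
\end{proof}

\subsection{A class of tournaments}

\begin{lemma}\label{lem:embed}
For any nonnegative weights $(g_v)_{v\in M}$, there are a set $U\subseteq M$ with $\sum_{v\in U}g_v\ge\frac1{40}\sum_{v\in M}g_v$ and integers $k_v\ge\max\{1,m_v/10\}$, $v\in U$, with the following property. In each of the three models, a protocol of cost $T$ for $\MOD_n$ gives a protocol of cost $T+O(\log n)$ for $\ORGT_{\mathbf k}$.
\end{lemma}

\begin{proof}
Let $C$ be a uniformly random set of $\lfloor n/10\rfloor$ vertices. Let $U$ consist of those $v\in C\cap M$ for which at least half of the $E_1$-neighbours and at least half of the $E_2$-neighbours lie outside $C$.

A vertex $v\in M$ lies in $C$ with probability at least $1/20$. Given this, each other vertex lies in $C$ with probability at most $1/10$. By Markov's inequality, each of the two conditions then fails with probability at most $1/5$. Hence $\Pr[v\in U]\ge3/100$, and we can fix $C$ so that $U$ has the required weight.

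Let $V'=[n]\setminus U$ and $k_v=\min\{\lceil m_v/2\rceil,\lfloor n/10\rfloor\}$. Since $m_v\le n/2$, we have $k_v\ge m_v/10$. For each $v\in U$, reserve $k_v$ of Alice's edges and $k_v$ of Bob's edges between $v$ and $V'$. Put $\Delta=\lfloor4n/5\rfloor$. Given an input $(x,y)$ of $\ORGT_{\mathbf k}$, define a tournament as follows.
\begin{itemize}
\item Inside $V'$, fix a tournament with all out-degrees at most $|V'|/2$.
\item Inside $U$, fix any tournament. Let $e_v\le n/10$ be the out-degree of $v$ in it.
\item For $v\in U$, direct a fixed set of $\Delta-e_v-k_v$ of the unreserved edges between $v$ and $V'$ out of $v$, and direct the other unreserved ones into $v$. This is possible because $0\le\Delta-e_v-k_v\le|V'|-2k_v$.
\item For $v\in U$, Alice directs exactly $x_v$ of her reserved edges out of $v$, and Bob directs exactly $k_v-y_v$ of his out of $v$.
\end{itemize}
Only the last step depends on the inputs, and it needs no communication.

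Each $v\in U$ has out-degree $\Delta+x_v-y_v\ge0.7n-1$. Each vertex of $V'$ has out-degree at most $|V'|/2+|U|\le0.55n$. A maximum out-degree vertex $v$ therefore lies in $U$ and maximizes $x_v-y_v$. The players find such a vertex and check whether $x_v>y_v$, using $O(\log n)$ more bits.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:mod} and Corollary~\ref{cor:balanced}}

\begin{proof}[Proof of Theorem~\ref{thm:mod}]
Lemma~\ref{lem:modupper} gives the upper bounds. For the lower bounds, let $T$ be the cost of a protocol. In the deterministic, randomized and quantum models respectively, let $\Phi$ be $\sum_v\log(m_v+1)$, $\|w\|_1$ and $\|w\|_2$, and let $g_v$ be $\log(m_v+1)$, $w_v$ and $w_v^2$.

Apply Lemma~\ref{lem:embed}. Since $k_v\ge\max\{1,m_v/10\}$, we have $\log(k_v+1)=\Omega(\log(m_v+1))$ and $\log\log(k_v+2)=\Omega(w_v)$. Theorem~\ref{thm:orgt} then gives
\begin{equation}\label{eq:final}
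T+O(\log n)=\Omega(\Phi).
\end{equation}

It remains to show that $T=\Omega(\log n)$, since together with~\eqref{eq:final} this gives $T=\Omega(\log n+\Phi)$. If $t\ge n/2$, then $\Phi=\Omega(\sqrt n)$ and the claim follows from~\eqref{eq:final}. If $t<n/2$, then by (b) Alice owns all the edges at more than $n/2$ vertices. With Bob's input fixed, she can make any one of these a source, and hence the only correct answer. Bob must output that vertex, so Theorem~\ref{thm:ns} gives $T=\Omega(\log n)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:balanced}]
The upper bounds follow from Theorem~\ref{thm:mod} and $m_v\le n$. For the lower bounds it is enough to find $\delta n/2$ vertices with $m_v\ge\delta n/4$.

For $b\in\{1,2\}$, let $V_b=\{v:d_b(v)<\delta n/4\}$. These sets are disjoint because $\delta\le1/4$. Counting the edges between them by owner gives $|V_1||V_2|\le\frac{\delta n}4(|V_1|+|V_2|)$. So one of them, say $V_1$, has at most $\delta n/2$ vertices.

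Since $\sum_vd_2(v)\ge2\delta n^2$, at least $\delta n$ vertices have $d_2(v)\ge\delta n$. At least $\delta n/2$ of these lie outside $V_1$, and each of those has $m_v\ge\delta n/4$.
\end{proof}

\end{document}
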